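\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Id}{{\operatorname{Id}}}
\newcommand{\Spec}{{\operatorname{Spec}}}
\newcommand{\Fix}{{\operatorname{Fix}}}
\newcommand{\Int}{{\operatorname{int}}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{The Random Arnold Conjecture: Counterexamples and a Sharp Substitute}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The random Arnold conjecture predicts that a stationary ergodic symplectic map of $\R^{2n}$ with zero mean displacement has infinitely many fixed points almost surely. We disprove it in every dimension, and for almost periodic maps in dimension at least $4$. For maps with bounded derivative, we show that fixed points do exist in the closure of the set of translates, and that the conjecture can only fail if a map in this closure fixes an unbounded connected set.
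\end{abstract}

\maketitle

\section{Introduction}

The \textbf{random Arnold conjecture} of Pelayo and Rezakhanlou (the Meta-Goal of \cite[Section 2]{PR}) concerns a stationary ergodic random symplectic diffeomorphism of $\R^{2n}$ with bounded displacement. It predicts that, if the map is homologous to the identity and its mean displacement vanishes, then it has infinitely many fixed points almost surely. The periodic case is the theorem of Conley and Zehnder \cite{CZ}, and a random Poincar\'e--Birkhoff theorem was obtained in \cite{PR18}. The paper \cite{PR} treats sufficiently regular quasiperiodic twist maps. It also gives formulas for the density of fixed points, which its authors expect to extend to the almost periodic setting.

Our first result, whose terms are defined in Section \ref{sec:objects}, answers the conjecture in the negative.

\begin{theorem} \label{thm:counter}
Let $n \geq 1$.
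\begin{itemize}
\item[i.] There is a stationary ergodic random symplectic diffeomorphism of $\R^{2n}$ that almost surely has no periodic points.
\item[ii.] If $n \geq 2$, there is an almost periodic symplectic diffeomorphism of $\R^{2n}$ such that Haar--almost every map in the closure of its leaf has no fixed points. If $n\geq 3$, these maps can be taken to have no periodic points.
\end{itemize}
In both cases the maps are time--one maps of autonomous Hamiltonians that are uniformly bounded, as is each of their derivatives. They have zero mean displacement, and they can be chosen to be twist maps arbitrarily $C^\infty$--close to the identity.
\end{theorem}

In particular, smallness of a stationary Hamiltonian does not by itself force $1$--periodic orbits. The next theorem says what is true instead. It needs no twist condition, no recurrence and no isotopy to the identity.

\begin{theorem} \label{thm:main}
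Let $\Phi$ be a balanced symplectic diffeomorphism of $\R^{2n}$ of bounded type. Then at least one of the following holds:
\begin{itemize}
\item[i.] $\Phi$ has a fixed point.
\item[ii.] Some map in the closure of the leaf of $\Phi$ fixes an unbounded connected set pointwise.
\end{itemize}
In particular, some map in the closure of the leaf of $\Phi$ has a fixed point.
\end{theorem}

Theorem \ref{thm:counter} shows that the second alternative cannot be omitted.

Both results come from an idea of del Pino and Presas \cite{dPP}. They showed that Hofer's existence argument for closed Reeb orbits works on an open leaf of a foliation, because the compact ambient space allows an application of Arzel\`a--Ascoli. The price is that the orbit is found only in the closure of the leaf. They also removed all closed orbits from an open manifold by cutting along a tree that runs to infinity. Here the translates of $\Phi$ form the open leaf, and their closure is the compact ambient space. To prove Theorem \ref{thm:main} we produce almost fixed points in the leaf and pass to the limit in its closure; Viterbo's spectral invariants \cite{Vi} take the place of holomorphic discs. To prove Theorem \ref{thm:counter} we push the fixed points to infinity along trees, so that they survive only in a null set of leaves.

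In Subsection \ref{ssec:plane} we construct a stationary function on the plane with no critical points. In Subsection \ref{ssec:ap} we construct an almost periodic function on $\R^3$ with the same property. Theorem \ref{thm:counter} is deduced in Subsection \ref{ssec:proofCounter}.

Sections \ref{sec:action} and \ref{sec:main} contain the proof of Theorem \ref{thm:main}. In Section \ref{sec:bounded} we deduce that, for maps with uniformly bounded displacement and derivative, the conjecture holds whenever unbounded connected fixed sets are absent.

\section{The objects involved} \label{sec:objects}

Maps and functions are smooth, except for limits of translates. We write $\omega$ for the standard symplectic form, $\lambda_x = \frac12\omega(x,\cdot)$ for its radial primitive, and $B_R$ for the closed ball of radius $R$ about the origin.

\subsection{Stationary symplectic maps}

\begin{definition}
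Let $\Phi$ be a symplectic diffeomorphism of $\R^{2n}$. Its \textbf{displacement} is $u = \Phi - \Id$. We say that $\Phi$ is of \textbf{bounded type} if $u$ and $Du$ are bounded. It is \textbf{balanced} if $u(R\,\cdot) \to 0$ weakly as $R \to \infty$, that is,
\[ \lim_{R\to\infty} \int \psi(x)\, u(Rx)\, dx = 0 \quad \text{for every } \psi \in C_c^\infty(\R^{2n}). \]
\end{definition}

A \textbf{twist map}, in the sense of \cite{PR}, is a map $(q,p) \mapsto (Q,P)$ for which $q \mapsto Q(q,p)$ is a diffeomorphism for each $p$. This holds if $Du$ is uniformly small.

\begin{definition}
The \textbf{translates} of $\Phi$ are the maps $\tau_a\Phi(x) = \Phi(x+a)-a$, $a \in \R^{2n}$. They form the \textbf{leaf} of $\Phi$. Its \textbf{closure} is taken in the topology of locally uniform convergence.
\end{definition}

The displacement of $\tau_a\Phi$ is $u(\cdot+a)$. Hence, if $\Phi$ is of bounded type, the closure of its leaf is compact by Arzel\`a--Ascoli.

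A random map is \textbf{stationary} if its law is invariant under all the $\tau_a$, and \textbf{ergodic} if invariant events have probability $0$ or $1$. Events are Borel sets for the locally uniform topology. The same terms apply to random functions. The \textbf{mean displacement} is the expectation of $u(0)$. If the map is stationary and ergodic and $u$ is uniformly bounded, the ergodic theorem \cite[Chapter 7]{JKO} says that almost surely $u(R\,\cdot)$ converges weakly to the mean displacement. The mean displacement therefore vanishes exactly when the map is almost surely balanced.

\begin{example}
$\Phi$ is \textbf{almost periodic} if $u$ is a uniform limit of trigonometric polynomials. The closure of its leaf is then a compact group, and its Haar measure is stationary and ergodic. If this group is a finite--dimensional torus, $\Phi$ is \textbf{quasiperiodic}.
\end{example}

\begin{lemma} \label{lem:ham}
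Let $H: \R^{2n} \to \R$ be bounded, with bounded gradient and Hessian. Then its time--one map is balanced and of bounded type. If $\|D^2H\| \leq 1$, the fixed points of this map are the critical points of $H$.
\end{lemma}
\begin{proof}
Let $X$ be the Hamiltonian vector field and $\phi_t$ its flow. Since $X$ and $DX$ are bounded, $\phi_1$ is of bounded type. The flow preserves volume and moves points at bounded speed, so
\[ \int \psi(x/R)\,u(x)\,dx = \int_0^1\!\!\int \psi(\phi_{-t}(y)/R)\,X(y)\,dy\,dt = \int \psi(y/R)\,X(y)\,dy + O(R^{2n-1}). \]
Integration by parts shows that the last integral is $O(R^{2n-1})$ too, because $H$ is bounded. Thus $\phi_1$ is balanced.

If $\|D^2H\|\leq 1$ and $x$ is a $1$--periodic orbit, Wirtinger's inequality gives $2\pi\|\dot x\|_{L^2} \leq \|\ddot x\|_{L^2} \leq \|\dot x\|_{L^2}$. So $x$ is constant.
\end{proof}

\subsection{Actions and the spectral norm}

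Given a symplectic diffeomorphism $\Phi$, let $\sigma_\Phi$ be a primitive of $\Phi^*\lambda-\lambda$. We may take
\begin{equation} \label{eq:cocycle}
\sigma_{\Phi\circ\Phi'} = \sigma_\Phi\circ\Phi' + \sigma_{\Phi'}, \qquad \sigma_{\Phi^{-1}} = -\sigma_\Phi\circ\Phi^{-1}.
\end{equation}
For any vector valued function $y$, a direct computation gives
\begin{equation} \label{eq:pullback}
(x+y)^*\lambda - \lambda = d\big(\tfrac12\omega(x,y)\big) + \omega(y,dx) + \tfrac12\omega(y,dy).
\end{equation}

\begin{definition}
The \textbf{action function} of $\Phi$ is $S_\Phi(x) = \sigma_\Phi(x) - \frac12\omega(x,\Phi(x))$. It is defined up to a constant and, by Equation (\ref{eq:pullback}), it satisfies
\[ dS_\Phi = \omega(u,dx) + \tfrac12\omega(u,du). \]
\end{definition}

If $\Psi$ is a compactly supported Hamiltonian diffeomorphism, we normalise $\sigma_\Psi$ to vanish near infinity and set $\Spec(\Psi) = \sigma_\Psi(\Fix(\Psi))$. This is a compact set of critical values of $S_\Psi$, so it is nowhere dense by Sard's theorem.

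\begin{theorem} \emph{(Viterbo \cite{Vi})} \label{thm:Vi}
Each compactly supported Hamiltonian diffeomorphism $\Psi$ of $\R^{2N}$ has two invariants $c_-(\Psi) \leq c_+(\Psi)$ in $\Spec(\Psi)$. Writing $\gamma = c_+-c_-$, the following hold:
\begin{itemize}
\item[i.] $c_\pm$ are continuous along compactly supported Hamiltonian isotopies.
\item[ii.] $\gamma(\Psi^{-1}) = \gamma(\Psi)$ and $\gamma(\Psi\circ\Psi') \leq \gamma(\Psi)+\gamma(\Psi')$.
\item[iii.] There is $\varepsilon_0>0$ such that, if $g$ is the time--one map of a compactly supported function $G$ with $\|D^2G\| \leq \varepsilon_0$, then $\gamma(g) = \max G - \min G$.
\end{itemize}
\end{theorem}

The last item is read off from Viterbo's definition. Such a $g$ has a generating function with no auxiliary variables, so $c_\pm(g)$ are the extreme values of $\Spec(g)$. By Lemma \ref{lem:ham}, this set consists of the critical values of $G$, up to an overall sign.

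\section{Several counterexamples}

\subsection{A stationary function on the plane with no critical points} \label{ssec:plane}

One--ended random trees are a known source of counterexamples in random media; see for instance \cite{BZZ}. We use a pair of them to cancel critical points, in the manner of Forman's discrete Morse theory \cite{Fo}.

\begin{proposition} \label{prop:plane}
There is a stationary ergodic random function $h: \R^2 \to \R$ that has no critical points and that satisfies a deterministic bound in $C^k$ for every $k$.
\end{proposition}
\begin{proof}
Consider the uniform spanning tree of the lattice $2\Z^2$. Its law is invariant and ergodic under the translations of the lattice, and almost surely both the tree and its planar dual have exactly one end \cite{Pe, BLPS}. Place the dual vertices at the points with two odd coordinates and subdivide all edges at their midpoints. The points of $\Z^2$, which we call nodes, are then partitioned into the vertex sets of two trees: the primal tree $T_+$ and the dual tree $T_-$. Two neighbouring nodes lying in the same tree are joined by an edge of that tree.

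Each node $v$ has a parent, namely the next node on the way to the end of its tree. It has a finite number $N(v)\geq 1$ of descendants, counting itself. Set
\[ a(v) = \pm\big(2 - 1/N(v)\big) \quad \text{for } v \in T_\pm. \]
Neighbouring nodes have different values. A node of $T_+$ has exactly one higher neighbour and a node of $T_-$ has exactly one lower neighbour; in both cases it is the parent.

Fix an increasing smooth function $\theta: [0,1] \to [0,1]$, with $\theta'>0$ in $(0,1)$, such that $\theta$ is flat at $0$ and $1-\theta$ is flat at $1$. On the square $[i,i+1]\times[j,j+1]$ define
\[ h_0(x,y) = b\big(\theta(x-i),\theta(y-j)\big), \]
where $b$ is the bilinear interpolation of the values of $a$ at the four corners. Then $h_0$ is smooth and satisfies deterministic bounds in every $C^k$.

We claim that the only critical points of $h_0$ are the nodes. Along an open side of a square, the tangential derivative is non--zero. If $b$ had a critical point in the open square, the two corners of one diagonal would both be higher than the two corners of the other. One of the diagonals joins a primal vertex to a dual vertex. Hence the primal vertex would have two higher neighbours, or the dual vertex would have two lower ones. Neither is possible.

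It remains to deal with the nodes. Let $e_v$ be the unit vector pointing from $v$ towards its parent if $v \in T_+$, and the opposite vector if $v\in T_-$. Then
\[ a(v-e_v) < a(v) < a(v+e_v), \]
and the formula for $h_0$ shows that $\partial_{e_v}h_0 \geq 0$ near $v$. Let $j=j(v) \geq 3$ be the least integer such that this inequality holds on the disc of radius $1/j$ about $v$. Fix a cut--off function $\chi$ supported in the unit disc and equal to $1$ on the disc of radius $1/2$, and set
\[ h_v(z) = 2^{-i}\,\chi\big(j(z-v)\big)\,\langle e_v, z-v\rangle. \]
Here $i \geq 0$ is the least integer such that $\|h_v\|_{C^j} \leq 1$ and such that $|dh_v| < |dh_0|$ on the annulus $1/(2j) \leq |z-v| \leq 1/j$.

The $h_v$ have disjoint supports, and $h_1 = h_0 + \sum_v h_v$ has no critical points. Indeed, $\partial_{e_v}h_1>0$ on the inner discs, $dh_1 \neq 0$ on the annuli, and $h_1=h_0$ elsewhere. Moreover, $h_1$ satisfies a deterministic $C^k$ bound: the terms with $j(v) \geq k$ have norm at most $1$, and the others are translates of finitely many functions, multiplied by numbers in $(0,1]$.

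All choices are measurable and commute with translations by $2\Z^2$. We obtain $h$ by shifting $h_1$ by an independent vector that is uniformly distributed in $[0,2)^2$.
\end{proof}

\subsection{An almost periodic function on $\R^3$ with no critical points} \label{ssec:ap}

We shall sum a series of periodic functions. Each term is non--decreasing along a vector field that is modified only where the previous terms are locally constant. The region where this happens becomes sparser at every step.

\subsubsection{Networks}

Let $\mathbb{T} = \R^3/\Lambda$, with $\Lambda$ a lattice. The \textbf{density} of a subset of $\mathbb{T}$ is its volume divided by that of $\mathbb{T}$. We write $\nu_r(A)$ for the open $r$--neighbourhood of a set $A$. When $\Lambda$ is replaced by a sublattice, all objects are lifted and keep their names; densities do not change.

\begin{definition}
A \textbf{network} is a finite graph in $\mathbb{T}$ whose preimage in $\R^3$ is connected. Its edges are required to be smooth, with distinct tangent directions at each vertex.
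\end{definition}

\begin{lemma} \label{lem:network}
Let $N$ be a network and let $r, \eta>0$. For every large $m$, after replacing $\Lambda$ by $m\Lambda$, there are networks $N^0 \subset N^1 \subset N$ such that:
\begin{itemize}
\item[i.] $\nu_r(N^0)$ has density less than $\eta$.
\item[ii.] $N^1$ contains every vertex of $N$, and it is obtained from $N^0$ by successively attaching edges with one free end.
\item[iii.] For every open set $U \supset N^1$ there is a diffeomorphism $\varphi$, isotopic to the identity and supported in $U$, with $\varphi(N^1) \subset \nu_1(N^0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $e_1,e_2,e_3$ be a basis of $\Lambda$. In the preimage of $N$, choose a vertex $v$ and edge paths $p_i$ from $v$ to $v+e_i$. The union of the sets $p_i + \Z e_i + m\Lambda$ is connected, so its image $N^0$ in $\R^3/m\Lambda$ is a network. It has $O(m)$ edges, while the volume of the torus grows as $m^3$. This gives (i).

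The graph $N$ is connected. As long as some vertex has not been reached, we can therefore attach an edge leading to a new vertex. This gives (ii).

For (iii), treat the attached edges in order. Suppose that a diffeomorphism supported in $U$ has moved the graph built so far into $\nu_1(N^0)$. The image of the next edge is an arc in $U$ that meets the image of that graph only at its initial point. An initial piece of the arc lies in $\nu_1(N^0)$. Push the rest of the arc into this piece, using a vector field tangent to the arc and supported in $U$, away from the part already moved.
\end{proof}

\subsubsection{Configurations}

\begin{definition}
A \textbf{configuration} in $\mathbb{T}$ consists of:
\begin{itemize}
\item disjoint compact smooth regular neighbourhoods $D_-$ and $D_+$ of two networks,
\item a Morse function $G$ on $\Sigma = \mathbb{T}\setminus\Int(D_-\cup D_+)$ whose lowest and highest levels are regular and equal to $\partial D_-$ and $\partial D_+$, respectively,
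\item a vector field $V$ on $\Sigma$ with $dG(V)>0$ away from the critical points,
\item for each critical value $c$, a network $N_c \subset G^{-1}(c)$ having all the critical points of that level among its vertices.
\end{itemize}
The \textbf{core} of the configuration is $K = D_-\cup D_+\cup\bigcup_c N_c$.
\end{definition}

\begin{example} \label{ex:heegaard}
In $\R^3/\Z^3$, take the three coordinate circles through the origin and the three through $(\frac12,\frac12,\frac12)$. These two networks are the spines of the standard Heegaard splitting of genus $3$. The complement of their regular neighbourhoods is a product, so we obtain a configuration with no critical points.
\end{example}

The following lemma is a simple instance of Conley's construction of Lyapunov functions \cite{Co}.

\begin{lemma} \label{lem:lyapunov}
Let $W$ be an open neighbourhood of the core $K$ of a configuration. There are an open set $U$, with $K \subset U \subset W$, and a function $f: \mathbb{T} \to \R$ such that $df=0$ on $U$, $df(V) \geq 0$ on $\Sigma$, and $df(V)>0$ outside $W$.
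\end{lemma}
\begin{proof}
Choose a function $\kappa \geq 0$ on $\Sigma$ that vanishes exactly on $K\cap\Sigma$, and let $\phi_t$ be the flow of $\kappa V$. It is complete, since $\kappa$ vanishes on $\partial\Sigma$. The set $E = G(K\cap\Sigma)$ is finite.

Given $x \notin K$, the function $t \mapsto G(\phi_t(x))$ is strictly increasing, so $G(\phi_t(x)) \notin E$ for some $t$. Take a non--decreasing function $\theta$ with $\theta'>0$ at this value and $\theta'=0$ near $E$. Set $f_x = \theta\circ G\circ\phi_t$. Since $\phi_t$ fixes $K\cap\Sigma$ pointwise, $f_x$ is locally constant near this set, and it extends by constants over $D_\pm$. Since $\phi_t$ preserves $\kappa V$, we have $df_x(V) \geq 0$, with strict inequality at $x$.

The complement of $W$ is compact, so a finite sum of the $f_x$ has the required properties.
\end{proof}

\begin{lemma} \label{lem:thinning}
Let $U$ be an open neighbourhood of the core of a configuration, and let $r,\eta>0$. After passing to a sublattice, there is a configuration whose vector field agrees with the given one outside $U$, and whose core $K'$ lies in $U$ and is such that $\nu_r(K')$ has density less than $\eta$.
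\end{lemma}
\begin{proof}
We first shrink $D_-$. Apply Lemma \ref{lem:network} to the network $N$ of which it is a regular neighbourhood, so that $\nu_{r+1}(N^0)$ has density less than $\eta/4$. Let $D'_- \subset \Int(D_-)\cap\nu_1(N^0)$ be a regular neighbourhood of $N^0$. The graph $N^1$ collapses to $N^0$, and $N$ is obtained from $N^1$ by adding edges. Hence, up to collars, $D_-$ is obtained from $D'_-$ by attaching one $1$--handle for each edge of $N$ not in $N^1$; see \cite{Hi} for smooth regular neighbourhoods.

We can therefore extend $G$ over $D_-\setminus\Int(D'_-)$, with $\partial D'_-$ as its new lowest level, in such a way that the new critical points have index $1$ and lie on a single level $c$ \cite[Sections 3 and 4]{Mi}. Extend $V$ accordingly. The level $G^{-1}(c)$ is obtained by flowing $\partial D'_-$ upwards and identifying pairs of points, which become the critical points.

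The preimage of $\partial D'_-$ in $\R^3$ is connected, because it bounds a regular neighbourhood of a connected graph in dimension $3$. So the preimage of $G^{-1}(c)$ is connected too. Triangulate $G^{-1}(c)$, with the critical points as vertices and with edges that are straight in Morse charts near them. The $1$--skeleton is a network $N_c$, and it lies in $D_- \subset U$. Shrink $D_+$ in the same way, using $-G$.

We now have a configuration with core in $U$ and with, say, $k$ critical values. Choose pairwise disjoint neighbourhoods $U_c \subset U$ of the networks $N_c$, disjoint from $D'_\pm$. Apply Lemma \ref{lem:network} to all the $N_c$, with a common $m$, so that each $\nu_{r+1}(N^0_c)$ has density less than $\eta/(2k)$. Let $\varphi$ be the product of the diffeomorphisms given by item (iii) for the sets $U_c$.

Push $G$ and $V$ forward by $\varphi$, and take the graphs $\varphi(N^1_c)$ as the new networks. They contain the new critical points, since $N_c^1$ contains all the vertices of $N_c$. The vector field has not changed outside $U$. The new core lies in $U$, and its $r$--neighbourhood has density less than $\eta$.
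\end{proof}

\subsubsection{Summing the series}

\begin{proposition} \label{prop:ap}
There is a function $F: \R^3 \to \R$, which is a limit of periodic functions in $C^k$ for every $k$, such that Haar--almost every function in the closure of its translates has no critical points.
\end{proposition}
\begin{proof}
Start with Example \ref{ex:heegaard} and with $U_0$ the whole torus. For $j\geq 1$, apply Lemma \ref{lem:thinning} to the previous configuration and to $U_{j-1}$. We obtain a lattice $\Lambda_j\subset\Lambda_{j-1}$ and a configuration, with core $K_j$ and vector field $V_j$, such that
\[ K_j \subset U_{j-1}, \qquad V_j = V_{j-1} \text{ outside } U_{j-1}, \qquad \nu_{j+1}(K_j) \text{ has density less than } 2^{-j}. \]
Let $W_j = U_{j-1}\cap\nu_1(K_j)$. Lemma \ref{lem:lyapunov} provides a function $f_j$ and an open set $U_j \subset W_j$. Choose $\varepsilon_j>0$ with $\varepsilon_j\|f_j\|_{C^j} \leq 2^{-j}$.

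The inverse limit $\Omega$ of the tori $\R^3/\Lambda_j$ is a compact group in which $\R^3$ has dense image. Pull all the objects back to $\Omega$, with derivatives taken along the $\R^3$--orbits, and set $\bar F = \sum_j \varepsilon_jf_j$.

We claim that $d\bar F \neq 0$ outside each $W_j$. Let $x \notin W_j$. The sets $U_i$ decrease, and $x \notin U_j$. For $i \geq j$ we thus have $V_i(x) = V_j(x)$, so $df_i(V_j) \geq 0$ at $x$, with strict inequality for $i=j$. For $i<j$ there are two cases. If $x \in U_i$, then $df_i=0$ at $x$. Otherwise $V_j(x) = V_i(x)$, and again $df_i(V_j) \geq 0$ at $x$. Hence $d\bar F(V_j)>0$ at $x$, as claimed.

For $w \in \Omega$, write $F_w(x) = \bar F(w+x)$, and let $F=F_0$. If $F_w$ has a critical point in $B_R$, then for each $j \geq R$ the image of $w$ in $\R^3/\Lambda_j$ lies in $\nu_{j+1}(K_j)$. This has probability less than $2^{-j}$ for the Haar measure of $\Omega$. So almost every $F_w$ has no critical points. Finally, $w \mapsto F_w$ maps $\Omega$ onto the closure of the translates of $F$, and it takes Haar measure to Haar measure.
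\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}} \label{ssec:proofCounter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For (i), take $H = \varepsilon h(q_1,p_1)$, with $h$ as in Proposition \ref{prop:plane}. Its time--one map is stationary and ergodic. The flow in the $(q_1,p_1)$--plane has no zeroes. It has no closed orbits either, since a closed orbit would enclose a zero. So the time--one map has no periodic points.

For (ii), take $H = \varepsilon F(q_1,q_2,p_1)$, with $F$ as in Proposition \ref{prop:ap}. The time--one map of the Hamiltonian defined by $F_w$ depends continuously on $w \in \Omega$, uniformly on $\R^{2n}$. Hence these maps are almost periodic and form the closure of a leaf. For small $\varepsilon$, almost all of them have no fixed points by Lemma \ref{lem:ham}. If $n \geq 3$, take $H = \varepsilon F(q_1,q_2,q_3)$ instead. The time--one map is then the shear $(q,p) \mapsto (q,p-\partial_qH(q))$, which has no periodic points when $H$ has no critical points.

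All these maps are balanced by Lemma \ref{lem:ham}, so their mean displacement is zero. They tend to the identity in $C^\infty$ as $\varepsilon \to 0$, and they are twist maps for small $\varepsilon$.
\end{proof}

\section{The action of a balanced map} \label{sec:action}

In this section $\Phi$ is a symplectic diffeomorphism of $\R^{2n}$ with $|u|, \|Du\| \leq C$, and $S$ is its action function. We show that $S$ grows sublinearly when $\Phi$ is balanced. We then build a compactly supported map whose spectral norm is controlled by this growth.

\subsection{Growth of the action function}

The next lemma is a non--compact form of the identity between flux and mean displacement for maps of a torus.

\begin{lemma} \label{lem:sublinear}
Let $a_j \in \R^{2n}$ and $R_j \to \infty$, and suppose that $u(a_j+R_j\,\cdot) \to 0$ weakly. Then
\[ \frac{1}{R_j}\osc_{a_j+B_{3R_j}} S \longrightarrow 0. \]
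\end{lemma}
\begin{proof}
Consider the map $P(t,x) = x+tu(x)$ on $[0,1]\times\R^{2n}$. By Equation (\ref{eq:pullback}),
\[ P^*\omega = \omega + d\beta, \qquad \beta = t\,\omega(u,dx) + \tfrac12t^2\,\omega(u,du). \]
Therefore $P^*\omega^n = \omega^n + d\zeta$, where
\[ \zeta = \beta\wedge\sum_{i=0}^{n-1}\omega^i\wedge(P^*\omega)^{n-1-i}. \]
The form $\zeta$ vanishes at $t=0$. Since $\Phi^*\omega=\omega$, it restricts to $n\,dS\wedge\omega^{n-1}$ at $t=1$.

Let $\ell$ be a linear function on $\R^{2n}$. Pulling back the identity $d\ell\wedge\omega^n=0$ by $P$ shows that
\[ \Theta = t\,\ell(u)\,P^*\omega^n - d\ell\wedge\zeta \]
is closed. It has bounded coefficients and it vanishes at $t=0$. Given a test function $\psi$, put $\psi_j(x) = \psi((x-a_j)/R_j)$. Stokes' theorem, applied to $\psi_j\Theta$, gives
\[ \int_{\R^{2n}} \psi_j\,\big(\ell(u)\,\omega^n - n\,d\ell\wedge dS\wedge\omega^{n-1}\big) = O(R_j^{2n-1}). \]
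As $\ell$ varies, the forms $d\ell\wedge dS\wedge\omega^{n-1}$ give all the components of $dS$. It follows that $(dS)(a_j+R_j\,\cdot) \to 0$ weakly.

The functions $x \mapsto (S(a_j+R_jx)-S(a_j))/R_j$ are uniformly Lipschitz and vanish at the origin, and their differentials tend weakly to zero. By Arzel\`a--Ascoli they tend to zero locally uniformly.
\end{proof}

\subsection{Cutting off the doubled map}

We are not given an isotopy from $\Phi$ to the identity, so there is no Hamiltonian to cut off. Instead we work with
\[ \hat\Phi = \Phi\times\Phi^{-1}: \R^{4n} \to \R^{4n}. \]
This map is a commutator with the exchange of the two factors, and the exchange can be cut off. The same device is used in $C^0$ symplectic topology; see \cite{BHS}.

\begin{proposition} \label{prop:cutoff}
There is a constant $C_1$, depending only on $n$ and $C$, with the following property. For each $R \geq 4C$ there is a compactly supported Hamiltonian diffeomorphism $\Psi$ of $\R^{4n}$ that agrees with $\hat\Phi$ on $B_{R/2}$ and satisfies
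\[ \gamma(\Psi) \leq 2\osc_{B_{3R}}S + 2C_1. \]
\end{proposition}
\begin{proof}
Write $z=(x,y)$. The flow of $\frac\pi4|x-y|^2$ is unitary, and its time--one map is $(x,y) \mapsto (y,x)$. Fix a function $\chi$ that equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. Let $\rho$ be the time--one map of
\[ \chi(|z|^2/R^2)\,\tfrac\pi4|x-y|^2. \]
This Hamiltonian Poisson commutes with $|z|^2$, so $\rho$ preserves $|z|$. It exchanges the factors on $B_R$ and it is the identity outside $B_{2R}$. Changing $R$ conjugates $\rho$ by a dilation, so its Lipschitz constant $L$ does not depend on $R$.

Let $\Phi_1 = \Phi\times\Id$, and define
\[ \Psi = (\Phi_1\circ\rho^{-1}\circ\Phi_1^{-1})\circ\rho. \]
This is a product of two Hamiltonian diffeomorphisms supported in $B_{2R+C}$. It agrees with $\hat\Phi$ on $B_{R-2C}\supset B_{R/2}$.

Given $z_0$, put $z_1 = \rho(z_0)$, $z_2 = \Phi_1^{-1}(z_1)$ and $z_3 = \rho^{-1}(z_2)$. By Equation (\ref{eq:cocycle}),
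\[ \sigma_\Psi(z_0) = \sigma_\rho(z_0) - \sigma_\rho(z_3) + \sigma_{\Phi_1}(z_3) - \sigma_{\Phi_1}(z_2). \]
This primitive is correctly normalised, since it vanishes for $z_0 \notin B_{2R+C}$.

Suppose now that $z_0 \in B_{2R+C}$ is a fixed point of $\Psi$. Then $z_0 = \Phi_1(z_3)$ and $z_2,z_3 \in B_{3R}$. Let $I$ be the segment from $z_3$ to $z_0$, and let $J$ be the segment from $z_2$ to $z_1$. Both have length at most $C$. The integral of $\lambda$ along the segment from $a$ to $b$ is $\frac12\omega(a,b)$. Hence
\[ \sigma_{\Phi_1}(z_3) = S_{\Phi_1}(z_3) + \int_I\lambda, \qquad \sigma_{\Phi_1}(z_2) = S_{\Phi_1}(z_2) + \int_J\lambda. \]
Moreover, $\sigma_\rho(z_0)-\sigma_\rho(z_3) = \int_{\rho(I)}\lambda - \int_I\lambda$. Adding up,
\[ \sigma_\Psi(z_0) = S_{\Phi_1}(z_3) - S_{\Phi_1}(z_2) + \int_{\rho(I)}\lambda - \int_J\lambda. \]
The paths $\rho(I)$ and $J$ have the same endpoints. They form a loop of length at most $(L+1)C$, so the last two terms contribute at most $C_1 = (L+1)^2C^2$ in absolute value. Since $S_{\Phi_1}(x,y) = S(x)$, every element of $\Spec(\Psi)$ has absolute value at most $\osc_{B_{3R}}S + C_1$. The bound on $\gamma(\Psi)$ follows.
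\end{proof}

\section{Existence of fixed points in the closure of a leaf} \label{sec:main}

\subsection{Bounded clusters of almost fixed points}

We say that $\Phi$ has \textbf{$(\delta,D)$--bounded clusters} if every connected component of the open set $\{|u|<\delta\}$ has diameter at most $D$. This includes the case in which the set is empty. The proof of the next proposition adapts the argument behind the energy--capacity inequality in \cite{Vi}.

\begin{proposition} \label{prop:clusters}
Given $n$ and $C,\delta,D>0$, there are $c,R_0>0$ such that the following holds. Suppose that $|u|,\|Du\| \leq C$, that $\Phi$ has $(\delta,D)$--bounded clusters, and that $\osc_{B_{3R}}S \leq cR$ for some $R \geq R_0$. Then $\Phi$ has a fixed point in $B_R$.
\end{proposition}
\begin{proof}
All the constants below depend only on $n$, $C$, $\delta$ and $D$. Suppose that $\Phi$ has no fixed point in $B_R$. Then $\hat\Phi$ has none in $B_{R/2}$.

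Let $\hat u$ be the displacement of $\hat\Phi$. A symplectic matrix and its inverse have the same norm, so $\hat u$ has Lipschitz constant at most $C+2$. Set
\[ A = \{|\hat u|<\delta\}, \qquad A' = \{|\hat u| \leq \delta/2\}, \qquad r = \frac{\delta}{2(C+2)}. \]
The open ball of radius $r$ about any point of $A'$ is contained in $A$. Also, $A$ is contained in $\{|u|<\delta\}\times\Phi(\{|u|<\delta\})$, so its components have diameter at most $D' = 2D+2C$.

We construct a Hamiltonian whose height is proportional to $R$ and which is locally constant near $A'$. Start with $T(z) = \max(R/4-|z|,0)$. Let $T_1$ equal $T$ outside $A$ and, on each component of $A$, equal the supremum of $T$ over that component. Then $0 \leq T_1-T \leq D'$. Fix a mollifier $\kappa\geq 0$ supported in $B_{r/2}$, and set
\[ G = \varepsilon\,\kappa * T_1 = \varepsilon\,\kappa*T + \varepsilon\,\kappa*(T_1-T). \]
The function $G$ is constant near each point of $A'$. Since $T$ is $1$--Lipschitz and $T_1-T$ is bounded, we can fix $\varepsilon>0$, independently of $R$, so that
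\[ |\nabla G| < \delta/2, \qquad \|D^2G\| \leq \varepsilon_0. \]
For large $R$, the support of $G$ lies in the interior of $B_{R/2}$. Let $g_s$ be the Hamiltonian flow of $G$. Theorem \ref{thm:Vi} gives
\[ \gamma(g_1) = \max G \geq \varepsilon(R/4-r). \]

Let $\Psi$ be as in Proposition \ref{prop:cutoff}. We claim that $\Psi\circ g_s$ has no fixed point in $B_{R/2}$ for $s \in [0,1]$. Take $z \in B_{R/2}$, and note that $z' = g_s(z)$ lies in the same ball. If $z' \in A'$, then $z'$ is a critical point of $G$, so $z=z'$ and $\Psi(z') = \hat\Phi(z) \neq z$. If $z' \notin A'$, then
\[ |\Psi(z')-z'| > \delta/2 > |z'-z|, \]
and again $\Psi(z') \neq z$. This proves the claim.

Outside $B_{R/2}$ we have $g_s = \Id$ and $\sigma_{g_s}=0$. Hence $\Spec(\Psi\circ g_s) = \Spec(\Psi)$ for all $s\in[0,1]$. This set is nowhere dense, so the continuous functions $s \mapsto c_\pm(\Psi\circ g_s)$ are constant. It follows that
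\[ \varepsilon(R/4-r) \leq \gamma(g_1) \leq \gamma(\Psi^{-1}) + \gamma(\Psi\circ g_1) = 2\gamma(\Psi) \leq 4cR + 4C_1. \]
If $c = \varepsilon/32$ and $R_0$ is large, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The clusters may fail to be bounded. In that case we use the compactness of the closure of the leaf, as in \cite{dPP}.

\begin{lemma} \label{lem:jump}
Let $\Phi$ be of bounded type. Either $\Phi$ has $(\delta,D)$--bounded clusters for some $\delta,D>0$, or some map in the closure of its leaf fixes an unbounded connected set pointwise.
\end{lemma}
\begin{proof}
Suppose that the first alternative fails. For each integer $j\geq1$ there is then a path in $\{|u|<1/j\}$ that starts at some point $a_j$ and leaves $a_j+B_j$. By Arzel\`a--Ascoli, a subsequence of the maps $\tau_{a_j}\Phi$ converges locally uniformly to a map $\Phi_\infty$.

For integers $1\leq k \leq j$, translate the $j$--th path by $-a_j$ and stop it when it first reaches $\partial B_k$. This gives a compact connected set $Z_{j,k} \subset B_k$ on which $\tau_{a_j}\Phi$ moves points by less than $1/j$. Along a diagonal subsequence, $Z_{j,k}$ converges in the Hausdorff metric, for every $k$, to a compact connected set $Z_k$. This set contains the origin, meets $\partial B_k$, and consists of fixed points of $\Phi_\infty$. The union of the $Z_k$ is connected and unbounded.
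\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that (ii) does not hold. By Lemma \ref{lem:jump}, $\Phi$ has $(\delta,D)$--bounded clusters for some $\delta$ and $D$. Since $\Phi$ is balanced, Lemma \ref{lem:sublinear}, with $a_j=0$, shows that $\osc_{B_{3R}}S = o(R)$. Proposition \ref{prop:clusters} then yields a fixed point of $\Phi$.
\end{proof}

\section{The case of bounded fixed sets} \label{sec:bounded}

We finish by showing that, in the absence of unbounded connected fixed sets, the conclusion of the conjecture holds with positive density. The hypothesis is satisfied, for instance, if all the fixed points involved are isolated, however degenerate they may be.

\begin{theorem} \label{thm:random}
Consider a stationary ergodic random symplectic diffeomorphism $\Phi$ of $\R^{2n}$ with zero mean displacement, and suppose that $|u|,\|Du\| \leq C$ almost surely. Let $\Omega$ be the support of its law in the locally uniform topology.
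\begin{itemize}
\item[i.] Some map in $\Omega$ has a fixed point.
\item[ii.] If no map in $\Omega$ fixes an unbounded connected set pointwise, then almost surely
\[ \liminf_{R\to\infty} \frac{\#(\Fix(\Phi)\cap B_R)}{R^{2n}} > 0. \]
\end{itemize}
\end{theorem}
\begin{proof}
The set $\Omega$ is closed and invariant under translations. Almost surely, $\Phi$ is balanced and the closure of its leaf is contained in $\Omega$. Theorem \ref{thm:main} gives (i).

Under the hypothesis of (ii), the same theorem shows that $\Phi$ has a fixed point almost surely. So, for some $r$, it has one in $B_r$ with positive probability. By the ergodic theorem, almost surely the points lying within distance $r$ of $\Fix(\Phi)$ form a set of positive density in $\R^{2n}$. Each fixed point accounts for a volume of at most that of $B_r$, and the claim follows.
\end{proof}

For almost periodic maps no null set needs to be discarded.

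\begin{theorem} \label{thm:apPositive}
Let $\Phi$ be almost periodic and of bounded type, with zero mean displacement. Suppose that no map in the closure of its leaf fixes an unbounded connected set pointwise. Then there is $R>0$ such that every ball of radius $R$ contains a fixed point of $\Phi$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:jump}, the translates of $\Phi$ have $(\delta,D)$--bounded clusters for some fixed $\delta$ and $D$. The displacement $u$ is a uniform limit of trigonometric polynomials with no constant term. Hence $u(a_j+R_j\,\cdot) \to 0$ weakly for all sequences $a_j$ and $R_j \to \infty$. By Lemma \ref{lem:sublinear}, $\osc_{a+B_{3R}}S = o(R)$ uniformly in $a$. The action function of $\tau_a\Phi$ is $S(\cdot+a)$, so Proposition \ref{prop:clusters} applies to all the translates with the same $R$.
\end{proof}

\begin{remark}
The almost periodic maps in Theorem \ref{thm:counter} are limits of periodic ones and are not quasiperiodic. Their construction uses three variables, to connect the saddles by networks inside a level set. We do not know whether there are almost periodic counterexamples in the plane, or whether the hypothesis on fixed sets can be dropped from Theorem \ref{thm:apPositive} for quasiperiodic maps.
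\end{remark}

\end{document}
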